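# A short construction of Hull–Strominger solutions over K3 orbifolds, with the exact range of Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino, Grantcharov and Medel constructed solutions of the Hull–Strominger system on $S^1\times\#_k(S^2\times S^3)$ and $\#_r(S^2\times S^4)\#_{r+1}(S^3\times S^3)$ via the Fu–Yau ansatz. We give a short proof that uses one elliptic K3 surface and the implicit function theorem. We show that such solutions exist exactly when $3\le k\le 21$ and $3\le r\le 20$. This adds three cases to their theorem and corrects its upper endpoints.

## 1. Introduction

Let $M$ be a compact complex threefold with a nowhere vanishing holomorphic 3-form $\psi$. The Hull–Strominger system asks for a Hermitian form $\omega$ and a Hermitian holomorphic bundle $(V,h)$ such that

$$F_h\wedge\omega^2=0,\qquad d(\|\psi\|_\omega\,\omega^2)=0,\qquad i\partial\bar\partial\omega=\frac{\alpha'}4\operatorname{tr}(R\wedge R-F_h\wedge F_h).\tag{HS}$$

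Here $R$ and $F_h$ are the Chern curvatures of $\omega$ and $h$, and $\alpha'$ is a constant.

The **Fu–Yau ansatz** [GP, FY, FGV] starts from the following data:

* a compact complex orbifold surface $X$, with a Ricci-flat Kähler form $\omega_X$ and a nowhere vanishing holomorphic 2-form $\Omega$;
* a principal $T^2$-orbibundle $M\to X$ with smooth total space, and a connection $(\theta_1,\theta_2)$ whose curvature forms $\beta_j=d\theta_j$ are anti-self-dual. Equivalently, $\beta_j$ has type $(1,1)$ and $\beta_j\wedge\omega_X=0$.

We omit pull-backs from the notation and put $\theta=\theta_1+i\theta_2$ and $\beta=\beta_1+i\beta_2$. The form $\psi=\Omega\wedge\theta$ is closed. It therefore defines an integrable complex structure on $M$ with trivial canonical bundle, whose $(1,0)$-forms are spanned by those of $X$ and by $\theta$. The ansatz takes $(V,h)$ pulled back from $X$, and

$$\omega_u=e^u\omega_X+\theta_1\wedge\theta_2,\qquad u\in C^\infty(X).$$

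**Theorem 1.** *The manifolds*
$$S^1\times\#_k(S^2\times S^3)\qquad\text{and}\qquad \#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$$
*admit a complex structure with trivial canonical bundle, a balanced metric, and a solution of* (HS) *via the Fu–Yau ansatz if and only if $3\le k\le21$ and $3\le r\le20$, respectively.*

*The solutions can be chosen with $\alpha'>0$. The bundle $V$ can be taken either trivial or equal to the pull-back of a stable rank 2 bundle with $c_1=0$ and $c_2=5$.*

### Previous results

Goldstein and Prokushkin [GP] constructed the threefolds over smooth K3 surfaces. Fu and Yau [FY] solved (HS) on them, using a priori estimates for an equation of Monge–Ampère type. Phong, Picard and Zhang [PPZ] gave a proof by a parabolic flow.

Fino, Grantcharov and Vezzoni [FGV] extended the Fu–Yau analysis to orbifolds and stated existence for $13\le k\le22$ and $14\le r\le22$. The best previous result I know is that of Fino, Grantcharov and Medel [FGM, Theorem 1.1], stated for $4\le k\le22$ and $5\le r\le22$. Its proof uses the analysis of [FY, FGV], partial resolutions of three weighted hypersurfaces, Dirichlet's theorem on primes, orbifold Riemann–Roch, and tables of ample divisors. The 2026 sequel [FGM2] uses the same geometric method in dimension seven.

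### A correction to the printed range

The cases $k=22$ and $r=21,22$ of the printed statements are false: Section 5 shows that the Fu–Yau ansatz cannot produce these three manifolds.

This appears to be an indexing slip. Both papers attribute the value 22 to the smooth K3 surface. However, $k=b_2(X)-1$ and $r=b_2(X)-2$, as computed in [FGV, §2], so that surface gives $k=21$ and $r=20$.

Theorem 1 proves every other case of [FGM, Theorem 1.1]. If the printed ranges $[4,22]$ and $[5,22]$ are read as ranges for $b_2(X)$, it proves all of them. I do not decide whether the three excluded manifolds carry solutions outside the ansatz.

### What is new

1. The anomaly equation, which is the last equation of (HS), is solved by the implicit function theorem. This needs neither the Fu–Yau estimates nor a formula for $\operatorname{tr}R\wedge R$.
2. All bases come from one K3 surface and have at most one singular point. One argument treats them all.
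3. The cases $k=3$ and $r=3,4$ are added, and the resulting range is sharp.

Sections 2–4 are the whole existence proof. Section 5 proves sharpness. Section 6 supplies the stable rank 2 bundle, which appears in the proof of [FGM] although their statement does not require it.

Several ideas have antecedents. The implicit function theorem was used for (HS) on Kähler threefolds in [LY, AG, CPY]. Seifert bundles over contractions of chains on elliptic surfaces were used in Sasakian geometry in [CMST, MST]. The bound $k\le21$ for Seifert circle bundles is due to Kollár [K, Corollary 10.4]. Polarizations close to the fibre class were used by Friedman [Fr].

We use no result of [FY, FGV, FGM]. We do use the standard Hodge, Schauder, Chern–Weil and Gauss–Bonnet theorems on compact orbifolds (see [BG, Chapter 4] and [Sa]). Other cited results are stated where they are needed.

## 2. Solving the equations

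Fix data as in the ansatz, and write
$$e_{\rm orb}(X)=\int_Xc_2(TX),\qquad \kappa=-\tfrac12(\beta_1^2+\beta_2^2).$$
Since the $\beta_j$ are anti-self-dual, $\int_X\kappa>0$ unless both vanish.

The next statement is essentially [FGV, Theorem A]. What is new is its proof.

**Proposition 2.** *The threefold $M$ has a balanced metric. Let $(E,h)$ be a Hermitian holomorphic bundle on $X$ with $F_h\wedge\omega_X=0$, and suppose that*
$$2\pi^2\alpha'\Big(e_{\rm orb}(X)-c_2(E)+\tfrac12c_1(E)^2\Big)=\int_X\kappa .\tag{1}$$
*Then, for some $u\in C^\infty(X)$, the form $\omega_u$ and the pull-back of $(E,h)$ solve* (HS).

*Proof.* **Step 1: reduction to one equation.** Ricci-flatness makes $\|\Omega\|_{\omega_X}$ constant. So $\|\psi\|_{\omega_u}$ is a constant multiple of $e^{-u}$. The form
$$e^{-u}\omega_u^2=e^u\omega_X^2+2\,\omega_X\wedge\theta_1\wedge\theta_2$$
is closed, because $\beta_j\wedge\omega_X=0$. Its product with $F_h$ vanishes, because $F_h\wedge\omega_X=0$. Thus the first two equations of (HS) hold for every $u$, and $u=0$ gives a balanced metric.

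We have $\theta_1\wedge\theta_2=\frac i2\theta\wedge\bar\theta$, $\partial\theta=0$ and $\bar\partial\theta=\beta$. Hence $i\partial\bar\partial(\theta_1\wedge\theta_2)=-\frac12\beta\wedge\bar\beta=\kappa$. The remaining equation is
$$i\partial\bar\partial e^u\wedge\omega_X+\kappa=\frac{\alpha'}4\big(\operatorname{tr}R_u\wedge R_u-\operatorname{tr}F_h\wedge F_h\big),\tag{2}$$
where $R_u$ is the Chern curvature of $\omega_u$. We look for a solution of the form
$$e^u=s^{-2}(1+v),$$
with $s$ a small nonzero constant and $v$ a small function.

**Step 2: the curvature term extends smoothly to $s=0$.** Consider the fixed smooth bundle $W=\Lambda^{1,0}X\oplus\underline{\mathbb C}$ on $X$. Regard $\beta$ as a $(0,1)$-form with values in $\Lambda^{1,0}X$. For any $s\in\mathbb R$ and any function $v>-1$, give $W$ the holomorphic structure and metric
$$\bar\partial_s(a,b)=(\bar\partial a+sb\beta,\ \bar\partial b),\qquad |(a,b)|_v^2=(1+v)^{-1}|a|^2_{\omega_X}+|b|^2 .$$
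Our convention is that $|dz|=1$ for the form $\frac i2dz\wedge d\bar z$, so $|\theta|_{\omega_u}=1$. The Chern connection of $W$ is
$$\nabla^{s,v}=\begin{pmatrix}\nabla^X-\partial\log(1+v)&s\beta\\-s(1+v)^{-1}\beta^*&d\end{pmatrix},\tag{3}$$
where the connection $\nabla^X$ and the adjoint $\beta^*$ are defined by $\omega_X$. Let $Q(s,v)$ be the trace of the square of its curvature. This is a real 4-form on $X$ with the following three properties.

(a) By (3), $Q(s,v)$ is locally a polynomial, with smooth coefficients, in $s$, $(1+v)^{-1}$ and the derivatives of $v$ of order at most two.

(b) By Chern–Weil theory, $\int_XQ(s,v)=8\pi^2\big(c_2(W)-\frac12c_1(W)^2\big)=8\pi^2e_{\rm orb}(X)$. By approximation, this also holds for $v$ of class $C^2$.

(c) If $s\neq0$ and $e^u=s^{-2}(1+v)$, then $\operatorname{tr}R_u\wedge R_u=Q(s,v)$.

To prove (c), consider the map $(a,b)\mapsto s^{-1}a+b\theta$ from the pull-back of $W$ to $(\Lambda^{1,0}M,\omega_u)$. It is an isometry, since $s^{-2}e^{-u}=(1+v)^{-1}$. It is holomorphic, since
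$$\bar\partial(s^{-1}a+b\theta)=s^{-1}(\bar\partial a+sb\beta)+\bar\partial b\wedge\theta .$$
So it identifies the Chern connections. Passing to the dual bundle does not change $\operatorname{tr}R\wedge R$.

**Step 3: the implicit function theorem.** By (c), equation (2) multiplied by $s^2$ reads $\Phi(s,v)=0$, where
$$\Phi(s,v)=i\partial\bar\partial v\wedge\omega_X+s^2\Big(\kappa-\frac{\alpha'}4\big(Q(s,v)-\operatorname{tr}F_h\wedge F_h\big)\Big).$$
Fix $0<\gamma<1$. Let $\mathcal B_2$ be the space of real $C^{2,\gamma}$ functions on $X$ with mean zero. Let $\mathcal B_0$ be the space of real $C^{0,\gamma}$ 4-forms with integral zero.

By (b) and (1), $\int_X\Phi(s,v)=0$. By (a), $\Phi$ is therefore a smooth map from a neighbourhood of the origin in $\mathbb R\times\mathcal B_2$ to $\mathcal B_0$. We have $\Phi(0,0)=0$, and
$$D_v\Phi(0,0)\,\dot v=i\partial\bar\partial\dot v\wedge\omega_X .$$
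This is a nonzero constant times $(\Delta\dot v)\,\omega_X^2$, so $D_v\Phi(0,0)$ is an isomorphism $\mathcal B_2\to\mathcal B_0$.

The implicit function theorem gives solutions $v_s$ for all small $s$, with $v_s\to0$ in $C^{2,\gamma}$ as $s\to0$. For small $s$, the scalar second-order equation $\Phi(s,v)=0$ is elliptic at $v_s$, because its principal symbol is $O(s^2)$-close to the one at $s=0$. Elliptic regularity [GT, Lemma 17.16], applied in orbifold charts, shows that $v_s$ is smooth. Any small $s\ne0$ now gives a solution of (2). ∎

## 3. The bases and the torus bundles

### One K3 surface

Let $S\to\mathbb P^1$ be the elliptic K3 surface with Weierstrass equation
$$y^2=x^3+(t^4+t^3+3t^2+1)x^2+2(t^3+t^2+2t)x+t^2+t+1 .$$
It has a section $O$ and a fibre of type $I_{19}$ at $t=\infty$. This surface goes back to Hall and Shioda, and the equation to Schütt and Top; see [Sc, §4].

The fibre type can be checked directly. The cubic has discriminant $4t^5+5t^4+18t^3+3t^2+14t-31$, which vanishes to order $24-5=19$ at infinity. The invariant $c_4$ has full degree 8, so that fibre is multiplicative.

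Thus $S$ contains a cycle $C_1,\dots,C_{19}$ of smooth rational $(-2)$-curves. Number them cyclically so that $O$ meets $C_1$. It does so transversally in one point, and it misses the other components. Let $F$ be a smooth fibre. The classes $O,F,C_2,\dots,C_{19}$ are independent, so $\operatorname{Pic}S$ has rank 20.

### The orbifolds

Fix $0\le n\le18$ and contract the chain $\Gamma=C_1\cup\dots\cup C_n$ to a point $p$. The result is a projective surface $X$ with an $A_n$ singularity at $p$ ([Ar], [BHPV, III.5]). That is, $p$ has a neighbourhood $B/\mu_{n+1}$, where $B\subset\mathbb C^2$ is a ball and the roots of unity act by $\zeta(z,w)=(\zeta z,\zeta^{-1}w)$. For $n=0$, take $X=S$ and ignore all references to $p$.

Put $U=S\setminus\Gamma=X\setminus\{p\}$, and keep the names $O$ and $F$ for the images of these curves in $X$. The elliptic fibration descends to $X$. By Hartogs' theorem, the holomorphic 2-form of $S$ extends from $B\setminus\{0\}$ to a nowhere vanishing form on $B$. This gives $\Omega$. By Gauss–Bonnet,
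$$e_{\rm orb}(X)=24-(n+1)+\frac1{n+1}>5.\tag{4}$$

A Weil divisor $D$ on $X$ defines an orbifold line bundle $\mathcal O(D)$. Over $B$, it is the line bundle of the preimage of $D$. Homology and cohomology have integer coefficients in this section and the next.

**Lemma 3.**

1. *The group $\mu_{n+1}$ acts faithfully on the fibre of $\mathcal O(O)$ at $p$.*
2. *$U$ is simply connected.*
3. *$H_2(U)$ is free of rank $22-n$, and its dual is $H^2(U)=H^2(S)/\langle C_1,\dots,C_n\rangle$.*

*Proof.* Assume $n\ge1$. After exchanging $z$ and $w$ if necessary, the point $O\cap C_1$ lies in the standard end chart of the resolution of $B/\mu_{n+1}$. This chart has coordinates $\xi=z^{n+1}$ and $\eta=w/z^n$, with $C_1=\{\xi=0\}$. By transversality, $O$ is locally a graph $\eta=g(\xi)$. Its preimage in $B$ is therefore the curve
$$w-z^ng(z^{n+1})=0.$$
The element $\zeta$ multiplies the left side by $\zeta^{-1}$, which proves (1).

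A small loop $|\xi|=\epsilon$ in $O$ lifts to a path in $B\setminus\{0\}$ whose endpoints differ by $e^{2\pi i/(n+1)}$. So it generates the fundamental group of the punctured neighbourhood of $p$. The loop is contractible in $U$, since it lies in $O\cap U\cong\mathbb C$. Now $S$ is the union of $U$ and a simply connected neighbourhood of $\Gamma$, so van Kampen's theorem gives $\pi_1(U)=\pi_1(S)=1$.

For (3), duality and $H^1(\Gamma)=0$ give
$$H_2(U)\cong H^2(S,\Gamma)=\ker\big(H^2(S)\to H^2(\Gamma)\big).$$
This group is free of rank $22-n$. Duality also gives the exact sequence $H_2(\Gamma)\to H^2(S)\to H^2(U)\to H_1(\Gamma)=0$. ∎

### The divisors

Let $A$ be a very ample divisor on $X$. Choose an integer $m$ so large that $\ell=m\,A\cdot F-A\cdot O$ satisfies $\ell\ge A\cdot F$, and set
$$H=A+\ell F,\qquad D_1=O-mF.$$
The divisor $H$ is very ample, because $|F|$ has no base points. From $F^2=0$ and $O\cdot F=1$ we get
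$$H\cdot D_1=0,\qquad D_1\cdot F=1 .$$
Since $F\subset U$, the second equality shows that $D_1$ is indivisible in $H^2(U)$.

The Weil divisor classes of $X$ form the subgroup
$$P=\operatorname{Pic}S/\langle C_1,\dots,C_n\rangle\subset H^2(U),$$
of rank $20-n$. It is a direct summand, because $H^2(S)/\operatorname{Pic}S$ is torsion-free by the Lefschetz $(1,1)$ theorem. Hence $P_0=\{D\in P:H\cdot D=0\}$ is a direct summand of $H^2(U)$ of rank $19-n$.

If $n\le17$, extend $D_1$ to a basis of $P_0$ and let $D_2$ be the second basis element. Then $H\cdot D_2=0$, and $D_1,D_2$ are part of a basis of $H^2(U)$.

### The threefolds

Let $Y_1$ be the unit circle bundle of $\mathcal O(D_1)$. For $n\le17$, let $Y_2$ be the fibre product of $Y_1$ with the unit circle bundle of $\mathcal O(D_2)$.

Near $p$ we have $\mathcal O(D_1)=\mathcal O(O)$. By Lemma 3(1), $\mu_{n+1}$ acts freely on the local models $B\times T^j$ of $Y_j$. So $Y_1$ and $Y_2$ are smooth closed manifolds, and $Y_2\to Y_1$ is an ordinary principal circle bundle. Our threefolds are
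$$M=S^1\times Y_1\quad(0\le n\le18),\qquad M=Y_2\quad(0\le n\le17).$$

The class $c_1(H)$ contains an orbifold Kähler form. To obtain one, add $\epsilon\, i\partial\bar\partial\big(\chi\cdot(|z|^2+|w|^2)\big)$ to the Fubini–Study form, where $\chi$ is a cut-off equal to 1 near $p$ and $\epsilon>0$ is small.

Yau's theorem for orbifolds says that every Kähler class on a compact orbifold with $c_1=0$ contains a Ricci-flat Kähler form [J, §6.5]. Let $\omega_X\in c_1(H)$ be this form.

Give the circle bundles connections whose curvature forms $\beta_j$ are harmonic. On the factor $S^1$ of $S^1\times Y_1$, use the trivial connection, so that $\beta_2=0$. Each $\beta_j$ has type $(1,1)$, since its class does. Its trace is a harmonic function, hence constant, and it vanishes because $H\cdot D_j=0$. So we have the data of the Fu–Yau ansatz. Moreover $\beta_1\ne0$, since $D_1\cdot F=1$.

Take $E$ to be a trivial bundle with its flat metric. By (4), equation (1) defines a number $\alpha'>0$. Proposition 2 now gives a balanced metric and a solution of (HS) on each $M$.

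## 4. The diffeomorphism types

We use two classical theorems.

* **Smale [Sm].** A closed simply connected spin 5-manifold with $H_2\cong\mathbb Z^k$ is diffeomorphic to $\#_k(S^2\times S^3)$.
* **Wall [W].** A closed simply connected spin 6-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$, the group $H^2$, the trilinear cup form on $H^2$, and $p_1$.

The fibre of $Y_j$ over $p$ is a submanifold of codimension 4, so removing it changes neither $\pi_1$ nor $\pi_2$. What remains is a principal $T^j$-bundle over the simply connected manifold $U$. Its homotopy sequence is
$$0\to\pi_2(Y_j)\to H_2(U)\to\mathbb Z^j\to\pi_1(Y_j)\to1 .$$
Up to sign, the middle map is evaluation of $D_1,\dots,D_j$. It is onto, because these classes are part of a basis of $H^2(U)$. By the Hurewicz theorem,
$$\pi_1(Y_j)=1,\qquad H_2(Y_j)\cong\mathbb Z^{22-n-j}.$$
Both $Y_j$ are spin, because $S^1\times Y_1$ and $Y_2$ have trivial canonical bundle.

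Smale's theorem gives $Y_1\cong\#_k(S^2\times S^3)$ with $k=21-n$.

For $Y_2$, put $r=20-n$. Its homology is torsion-free by Poincaré duality and the universal coefficient theorem. As a circle bundle it has Euler characteristic zero, so $b_3=2r+2$.

Since $H^1(Y_1)=0$, the Gysin sequence shows that every class in $H^2(Y_2)$ is pulled back from $Y_1$. So is $p_1(Y_2)$, because $TY_2$ is the sum of the pull-back of $TY_1$ and a trivial line bundle. But $H^4(Y_1)\cong H_1(Y_1)=0$. Hence the cup form and $p_1$ of $Y_2$ vanish, and Wall's theorem gives
$$Y_2\cong\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3).$$

As $n$ varies, $k$ takes all values from 3 to 21, and $r$ takes all values from 3 to 20. This completes the existence proof. ∎

## 5. No other values occur

Suppose that one of the manifolds in Theorem 1 is the total space $M\to X$ of a Fu–Yau ansatz. Let $\rho$ be the dimension of the span of $[\beta_1],[\beta_2]$ in $H^2(X;\mathbb R)$. The real Leray spectral sequence has
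$$E_2=H^*(X;\mathbb R)\otimes\Lambda(\theta_1,\theta_2),\qquad d_2\theta_j=[\beta_j].$$
Thus $b_1(M)=b_1(X)+2-\rho$. Now $b_1(M)\le1$, and $b_1(X)$ is even because $X$ is Kähler. It follows that $b_1(X)=0$, with $\rho=1$ for the first family and $\rho=2$ for the second.

In both cases $d_2(\theta_1\theta_2)=[\beta_1]\theta_2-[\beta_2]\theta_1$ is nonzero, so
$$b_2(M)=b_2(X)-\rho .$$

The isotropy groups of $X$ preserve $\Omega$, so they lie in $SL_2(\mathbb C)$ and the singularities are Du Val. The minimal resolution therefore has trivial canonical bundle and $b_1=0$. It is a K3 surface, which gives $b_2(X)\le22$.

The closed forms $\omega_X,\operatorname{Re}\Omega,\operatorname{Im}\Omega$ are independent and self-dual, while the $\beta_j$ are closed and anti-self-dual. This gives $b_2(X)\ge3+\rho$. Therefore
$$3\le b_2(M)\le22-\rho.$$
Since $b_2(M)=k$ for the first family and $b_2(M)=r$ for the second, we obtain $3\le k\le21$ and $3\le r\le20$. ∎

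## 6. A stable gauge bundle

We return to $X$ and $H=A+\ell F$ from Section 3 and prove the last assertion of Theorem 1.

Choose a set $Z$ of five points on five distinct smooth fibres of $S$. Sections of $K_S\otimes\mathcal O(2F)=\mathcal O(2F)$ are pulled back from $\mathcal O_{\mathbb P^1}(2)$. So a section vanishing at all but one point of $Z$ is zero, and in particular vanishes on $Z$. This is the Cayley–Bacharach condition, under which the Serre construction [HL, Theorem 5.1.1] gives a locally free extension
$$0\to\mathcal O(-F)\to E\to\mathcal O(F)\otimes\mathcal I_Z\to0 .$$
It has $c_1(E)=0$ and $c_2(E)=5$.

Over the preimage of a small Stein neighbourhood of $p$, this is an extension of $\mathcal O$ by $\mathcal O$. It splits there, because the singularity is rational. Hence $E$ and the exact sequence descend to $X$.

To prove stability, we show that $H\cdot N<0$ for every orbifold line bundle $N$ with a nonzero map to $E$. If the map factors through $\mathcal O(-F)$, then $H\cdot N\le-H\cdot F<0$. Otherwise $N=\mathcal O(F-D)$ for an effective divisor $D$ containing $Z$, and there are two cases.

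* If a component of $D$ dominates $\mathbb P^1$, then $H\cdot D=A\cdot D+\ell\,F\cdot D>\ell\ge A\cdot F=H\cdot F$.
* If not, $D$ contains the five smooth fibres through $Z$, so $H\cdot D\ge5\,H\cdot F$.

In both cases $H\cdot N<0$, so $E$ is stable.

By the Donaldson–Uhlenbeck–Yau theorem for orbifolds [ES, Fa], a stable bundle of degree zero on $(X,\omega_X)$ has a metric $h$ with $F_h\wedge\omega_X=0$. By (4), $e_{\rm orb}(X)-c_2(E)>0$, so equation (1) again defines a number $\alpha'>0$. Proposition 2 applies, and Theorem 1 is proved. ∎
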